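\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{{\mathbb C}}
\newcommand\cO{{\mathcal O}}
\newcommand\m{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\act}{act}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz normal embedding up to genus two]{Graph and multiplicity
decide Lipschitz normal embedding exactly up to fundamental genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
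Neumann, Pedersen and Pichon proved that a rational surface singularity is
Lipschitz normally embedded (LNE) exactly when it is minimal. We determine the
LNE germs among all normal surface singularities of fundamental genus at most
two, and in particular among elliptic singularities. In this range the answer
depends only on the resolution graph and the multiplicity, and this fails in
every higher genus. In arbitrary genus, we determine the LNE isolated
singularities in $\C^3$, and the graphs with reduced minimal cycle on which
every analytic structure is LNE.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$ be a normal surface singularity, with maximal ideal
$\m$ and multiplicity $m(X,0)$. Let $\pi\colon(\widetilde X,E)\to(X,0)$ be its
minimal good resolution, $\Gamma$ the weighted dual graph, $g_v$ the genus of
the component $E_v$, and $Z=\sum m_vE_v$ the minimal cycle. The
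\emph{fundamental genus} of $(X,0)$ is $p_f=p_a(Z)$. The singularity is rational
when $p_f=0$ and elliptic when $p_f=1$ (\cite{A,W,L}).

\begin{definition}
Write $d_o(x,y)=\|x-y\|$, and let $d_i(x,y)$ be the infimum of the lengths of
the paths from $x$ to $y$ in $X$. The germ $(X,0)$ is \emph{Lipschitz normally
embedded} (LNE) if $d_i/d_o$ is bounded near $0$.
\end{definition}

Neumann, Pedersen and Pichon \cite{NPP2} showed that a rational singularity is
LNE if and only if it is minimal, that is, $Z$ is reduced. They used their test
curve criterion \cite{NPP1}, with which Misev and Pichon \cite{MP} then settled
the superisolated case. Belotto da Silva, Fantini and Pichon
\cite[Theorem 1.1(i),(ii)]{BFP}, building on \cite{FS}, proved that every LNE
normal surface singularity satisfies
\begin{equation}
m(X,0)=-Z^2,\qquad\text{and}\qquad m_v=1\ \text{ whenever }Z\cdot E_v<0.
\tag{K}
\end{equation}
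See \cite{FP} for a survey. Beyond the rational case (K) is not sufficient. We
supply the missing condition, which we call being \emph{secant-free}
(Definition \ref{def:secant}). It is a finite combinatorial condition on the
graph of a semistable reduction of a generic linear form. Our main result is the
following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item A normal surface singularity with $p_f\le2$ is LNE if and only if it
satisfies {\rm(K)} and is secant-free. The ``if'' direction holds for every
value of $p_f$.
\item For $p_f\le 2$, whether $(X,0)$ is LNE depends only on $\Gamma$ and
$m(X,0)$.
\item For every $g\ge3$ there are two singularities with $p_f=g$, with the same
graph and the same multiplicity, exactly one of which is LNE.
\end{enumerate}
\end{theorem}

For a rational singularity, (K) means that $Z$ is reduced (\cite{A} and
\cite[Section 6]{NPP2}), and secant-freeness is then automatic. So the case
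$p_f=0$ is the theorem of \cite{NPP2}.

For $p_f=1$ the answer can be read on the minimal resolution. Attach
$-Z\cdot E_v$ arrows to each vertex of its graph, and let $C$ be Laufer's
minimally elliptic cycle \cite{L}. An \emph{exit} is the first edge or arrow of
a path of minimal length among all paths from $C$ to an arrowhead.

\begin{theorem}\label{thm:ell}
An elliptic singularity is LNE if and only if it satisfies {\rm(K)} and one of
the following conditions:
\begin{enumerate}
\item $C$ is a smooth elliptic curve, a nodal rational curve or a cycle of
rational curves, and there are at least three exits;
\item up to self-intersections, $C$ is a Kodaira fibre of type $IV$, $IV^*$ or
$I_k^*$ with $k\ge0$, and at least three components of $C$ carry an exit.
\end{enumerate}
\end{theorem}

For minimally elliptic singularities $C=Z$, the exits are the arrows, and
$m(X,0)=\max(2,-Z^2)$ by \cite{L}, so the graph alone decides. For instance, a
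simple elliptic or cusp singularity is LNE if and only if $Z^2\le-3$.

Two further classifications hold in every genus. The first drops rationality
from the statement that minimal singularities are LNE. It also shows that
secant-freeness is sharp in every genus. When $Z$ is reduced, secant-freeness is
a condition on subdivisions of $\Gamma$.

\begin{theorem}\label{thm:red}
Let $\Gamma$ be a minimal good resolution graph with reduced minimal cycle. All
normal surface singularities with graph $\Gamma$ are LNE if and only if $\Gamma$
is secant-free and the vertices with $Z\cdot E_v=0$ span a forest of rational
curves.
\end{theorem}

For the second, attach arrows to $\Gamma$ as above and give the arrowheads
multiplicity $1$. Let $\nu_v$ be the valence of $v$, arrows included. Give an
edge or arrow $e=[v,v']$ the length $1/\lcm(m_v,m_{v'})$ and the weight
$n_e=\gcd(m_v,m_{v'})$. Let $\rho$ be the distance to the set of arrowheads in
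this metric graph.

\begin{theorem}\label{thm:hyp}
An isolated surface singularity in $\C^3$ is LNE if and only if it satisfies
{\rm(K)} and, for every $r>0$ and every connected component $A$ of
$\{\rho\ge r\}$,
\begin{equation}\label{eq:hyp}
\sum_{v\in A}m_v(2g_v-2+\nu_v)=(k-2)(n_{e_1}+\dots+n_{e_k}),
\end{equation}
where $e_1,\dots,e_k$ carry the $k$ germs of segments which leave $A$.
\end{theorem}

We do not determine the graphs with non-reduced $Z$ and $p_f\ge3$ on which every
analytic structure is LNE.

Section \ref{sec:char} characterizes LNE by the rescaled limits of the fibres of
a generic linear form. This is a variant of the criterion of \cite{NPP1}, proved
independently of it. The function $s$ used there goes back to Spivakovsky
\cite{Spi}, and it computes the inner rates of LNE germs \cite{NPP2,BFP}. Cyclic
covers branched along a generic hyperplane section were used to study inner
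rates by Nagy and N\'emethi \cite{NN}. Section \ref{sec:secant} defines secant
sets. Section \ref{sec:suff} produces one from any failure of LNE, by duality.
The bookkeeping of residues there is borrowed from the theory of twisted
differentials \cite{BCGGM}. Theorems \ref{thm:main} and \ref{thm:ell} are proved
in Section \ref{sec:nec}, and the other two in Sections \ref{sec:red} and
\ref{sec:hyp}. The condition on exits resembles well-spacedness of tropical
curves of genus one \cite{Spe,RSW}.

\section{Characterization of LNE by limit curves}\label{sec:char}

In this section we assume (K). Its first half is equivalent to
$\m\cO_{\widetilde X}=\cO_{\widetilde X}(-Z)$ (see \cite{W}).

\subsection{Semistable reduction}
Call $h\in\m$ \emph{good} if its divisor on $\widetilde X$ is the sum of $Z$ and
of disjoint curvettes, that is, smooth curves transverse to $E$ at smooth points
of $E$. These curvettes correspond to the arrows of $\Gamma$. A generic linear
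form is good.

Set $N_0=2\lcm_v(m_v)$, and let $N$ be a positive multiple of $N_0$. For good
$h$, the germ
\[X_N=\{(x,t)\in X\times\C: h(x)=t^N\}\]
is Cohen--Macaulay with an isolated singularity, hence normal. Let $W\to X_N$ be
the resolution obtained by normalizing $\widetilde X\times_XX_N$ and minimally
resolving the resulting points of type $A$. Let $\Phi\colon W\to X\subset\C^n$
be the projection.

The divisor of $t$ on $W$ is reduced with normal crossings. Let $G=G_N$ be its
dual graph, in which the non-compact components are the arrowheads. We keep the
notation $E_v$, $g_v$ for its vertices. Over an edge or arrow $e=[v,v']$ of
$\Gamma$ lie $n_e$ strings, each with $N/\lcm(m_v,m_{v'})$ edges and with
rational interior vertices. The deck group $\mu_N$ permutes them transitively
and fixes the arrowheads (see \cite{Ne}). Good linear forms make up a connected
family with the simultaneous embedded resolution $\pi$, so they all give the
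same graph. We call it the graph $G_N$ of $(X,0)$. If $Z$ is reduced, it is
obtained by dividing each edge and arrow of $\Gamma$ into $N$ parts.

The \emph{genus} of a connected subgraph $H$ is $g(H)=b_1(H)+\sum_{v\in H}g_v$.
A \emph{circuit} is a simple cycle or a vertex of positive genus. The Milnor
fibre of $h$ has genus $g(G)$, has $-Z^2$ boundary circles, and has Euler
characteristic $\sum_{v\in\Gamma}m_v(2-2g_v-\nu_v)$. The adjunction formula then
gives $g(G)=p_f$.

The \emph{level} $s(v)$ of a vertex of $G$ is its distance to the set of
arrowheads. All strings have even length, so every edge joins two consecutive
levels. Every vertex other than an arrowhead has a descending edge. A
\emph{ball of level} $r\ge1$ is a connected component $B$ of the subgraph
spanned by $\{s\ge r\}$. Its \emph{ends} are the edges which leave it; they go
from level $r$ to level $r-1$. We put $E_B=\bigcup_{v\in B}E_v$, and identify
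edges with double points of $\{t=0\}$. At an edge we use coordinates with
$zw=t$, where $z$ is a coordinate on the lower curve and $w$ on the upper one.

\subsection{Limit curves}

\begin{lemma}\label{lem:limit}
Let $B$ be a ball of level $r$. There is a unique polynomial map
$c_B\colon\C\to\C^n$ of degree less than $r$ such that $\Phi-c_B(t)$ vanishes to
order at least $r$ along $E_B$. The map
\[f_B=t^{-r}\bigl(\Phi-c_B(t)\bigr)\big|_{E_B}\]
is holomorphic except for at most simple poles at the ends of $B$. It is
constant on $E_{B'}$ for each ball $B'\subset B$ of level $r+1$. For each end
$e$ of $B'$ there is $\tau_e\in\C^n$ such that, on the two branches at $e$,
\begin{equation}\label{eq:match}
f_B=f_B(E_{B'})+\tau_ez+O(z^2),\qquad f_{B'}=\tau_e/w+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness is clear. For $r=1$ take $c_B=0$. Suppose that $c_B$ has been found.
The compact connected curve $E_{B'}$ avoids the ends of $B$, so $f_B$ is
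constant on it. Put $c_{B'}=c_B+f_B(E_{B'})t^r$. At $e$, the map $\Phi-c_{B'}$
vanishes to order at least $r$ along $\{w=0\}$ and at least $r+1$ along
$\{z=0\}$. Hence
\begin{equation}\label{eq:node}
\Phi=c_{B'}(t)+t^rz\,u(z,w)
\end{equation}
with $u$ holomorphic. This gives \eqref{eq:match} with $\tau_e=u(0,0)$.
\end{proof}

Formula \eqref{eq:node} with $r=0$ also defines $\tau_e$ for the ends of the
ball of level $1$. There $\tau_e$ is a non-zero tangent vector to a branch of
$h^{-1}(0)$.

\begin{definition}
The \emph{limit curve} $C_B$ is obtained from $E_B$ by deleting the ends of $B$
and collapsing to a point each $E_{B'}$, for $B'\subset B$ of level $r+1$. We
say that $B$ is \emph{embedded} if $f_B\colon C_B\to\C^n$ has a pole at every
end, is injective, immerses every branch, and gives distinct tangent lines to
distinct branches through the same point.
\end{definition}

If all balls are embedded, then the ends of any ball have pairwise distinct
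\emph{directions} $\C\tau_e$. This follows from \eqref{eq:match} for $r\ge2$.
For $r=1$ it holds because the image of the limit curve is a union of concurrent
lines.

\subsection{Sections and their contacts}
A \emph{section} is a holomorphic germ $P\colon(\C,0)\to(X,0)$ with
$h(P(t))=t^N$. It lifts to a curve in $W$, also written $P$, which crosses a
compact component of $\{t=0\}$ transversely, away from the double points.

Let $P\ne Q$ be sections. If they meet $\{t=0\}$ at distinct points, let
$\iota(P,Q)$ be the greatest level of a ball $B$ such that $E_B$ contains both
points. If they meet $E_v$ at the same point, with intersection number $j$ in
$W$, put $\iota(P,Q)=s(v)+j$. We claim that
\begin{equation}\label{eq:inner}
d_i(P(t),Q(t))=O\bigl(|t|^{\iota(P,Q)}\bigr).
\end{equation}
Indeed, let $B$ have level $r$. The part of a fibre of $t$ lying near $E_B$ and
away from the ends is connected. It is covered by a fixed finite number of discs
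and of annuli $\{|t|/\epsilon\le|z|\le\epsilon\}$. On each of them
$d\Phi/dz=O(|t|^r)$, by Lemma \ref{lem:limit} and \eqref{eq:node}. This gives
\eqref{eq:inner} in both cases.

\begin{theorem}\label{thm:char}
Under {\rm(K)}, the following are equivalent:
\begin{enumerate}
\item $(X,0)$ is LNE;
\item for all good $h$ and all $N$, every ball is embedded;
\item for all good linear $h$ and all $N$, every ball is embedded;
\item for all good linear $h$, all $N$ and all sections $P\ne Q$, we have
$\ord_t(P-Q)\le\iota(P,Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(4)$,
evaluate $t^{-r}(\Phi-c_B(t))$ on $P$ and $Q$. Use the injectivity of $f_B$ if
they meet $\{t=0\}$ at distinct points, and its immersivity otherwise.

$(4)\Rightarrow(1)$. By the arc criterion \cite{BM}, it suffices to prove
$d_i(\alpha,\beta)=O(d_o(\alpha,\beta))$ for any two subanalytic real arcs in
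$(X,0)$ parametrized by the distance to $0$. Write this distance as $\theta^N$,
with $N$ so divisible that both arcs are analytic in $\theta$. If their unit
tangent vectors differ, a path through $0$ gives the bound.

Otherwise choose a good linear form $h$ equal to $1$ on the common unit tangent
vector, and extend $\alpha,\beta$ holomorphically. Then $h\circ\alpha=a^N$ and
$h\circ\beta=b^N$ with $a,b=\theta+O(\theta^2)$. So $P=\alpha\circ a^{-1}$ and
$Q=\beta\circ b^{-1}$ are sections. The image under $Q$ of the segment
$[a(\theta),b(\theta)]$ has length
\[O(\theta^{N-1}|a-b|)=O(|h(\alpha)-h(\beta)|)=O(d_o(\alpha,\beta)).\]
By (4) and \eqref{eq:inner}, $d_i(P(a),Q(a))=O(d_o(P(a),Q(a)))$. The triangle
inequality completes the argument.

$(1)\Rightarrow(2)$. We first treat the levels $r\ge N$, by induction. There is
one ball of level $N$. For it $c_B=0$ and $f_B=\Phi/h$, which has a pole at each
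end since $\m\cO_{\widetilde X}=\cO_{\widetilde X}(-Z)$. For $r>N$, the poles
come from the induction hypothesis and \eqref{eq:match}. So $f=f_B$ is
non-constant on each component of $C_B$. Also, $t^N$ divides $c_B$.

Fix a compact set $K\subset C_B$. Let $a,b\in K$, and let $U\subset K$ be a
closed neighbourhood of $a$ which does not contain $b$ and is bounded by circles
avoiding the collapsed points. We claim that there is $\kappa$, independent of
$a,b,U$, such that
\begin{equation}\label{eq:exit}
\dist(f(a),f(\partial U))\le\kappa\,\|f(a)-f(b)\|
\quad\text{whenever }\|f(a)-f(b)\|<1/\kappa .
\end{equation}
Take sections $P,Q$ through points of $E_B$ over $a,b$. As $t\to0$, we can join
$P(t)$ to $Q(t)$ by a path in $X$ of length
$\ell\le\kappa_0|t|^r(\|f(a)-f(b)\|+o(1))$. Along it $|h-t^N|=O(\ell)$, which is
less than $|t|^N/2$ when $\kappa$ is large. So $h$ has a continuous $N$-th root
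$t'$ along the path, equal to $t$ at both extremities, with
$|t|^{N-1}|t'-t|=O(\ell)$. This lifts the path to $W$.

Trivialize the submersion $t$ near $\partial U$. The hypersurface
$\partial U\times\{|t'|<\epsilon\}$ separates $P$ from $Q$ in
$\{|t'|<\epsilon\}\subset W$. So the lifted path contains a point $(x,t')$ with
$x\in\partial U$. At that point $\Phi=c_B(t')+t'^rf(x)+o(|t|^r)$. Since $t^N$
divides $c_B$ and $r\ge N$, replacing $t'$ by $t$ here costs $O(\ell)$. Hence
$|t|^r(\|f(x)-f(a)\|-o(1))\le O(\ell)$, which proves \eqref{eq:exit}.

Since $f$ has finite fibres, we can choose $U$ with $f(a)\notin f(\partial U)$.
So \eqref{eq:exit} shows that $f$ is injective. Suppose that, on a branch with
coordinate $z$ centred at $y$, the map $f-f(y)$ has order $k\ge2$. Take
$a=\delta$, $b=e^{2\pi i/k}\delta$ and $U=\{|z-\delta|\le\epsilon\delta\}$, with
$\epsilon$ small and fixed. As $\delta\to0$, the left side of \eqref{eq:exit} is
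comparable to $\delta^k$ and the right side is $O(\delta^{k+1})$, which is
absurd. Two tangent immersed branches are excluded in the same way, by taking
$b$ on the second branch with $\|f(a)-f(b)\|=O(\delta^2)$. Thus $B$ is embedded.

For $r<N$, formula \eqref{eq:match} shows that $f_B$ maps the components of
$C_B$ isomorphically onto concurrent lines. Their directions are the images of
the points where the curvettes of $h$ meet $E$, under the morphism
$E\to\mathbb P^{n-1}$ defined by $\m$. Choose a good linear form $h'$ whose
curvettes avoid these points. The case of level $N$ for $h'$ shows that the
images are distinct.
\end{proof}

\section{Secant sets}\label{sec:secant}

Let $M$ be a set of vertices of $G$ containing no arrowhead. For $r\ge1$, define
a bipartite graph $G_r(M)$ as follows. Its vertices are the elements of $M$ of
level $r$ and the balls of level $r+1$. Its edges are the edges of $G$ joining
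the former to the latter.

Let $p,q\in M$, possibly equal, lie in one connected component of some $G_r(M)$.
An edge of any of the graphs $G_{r'}(M)$ is \emph{active} if it lies on a simple
cycle of that graph, or on a simple path from $p$ to $q$ in it. For $v\in M$ we
count the following edges at $v$:
\begin{itemize}
\item $\out(v)$, those descending to a vertex outside $M$;
\item $\up(v)$, those ascending to a vertex of $M$;
\item $\act(v)$, the active ones ascending to a vertex outside $M$.
\end{itemize}

\begin{definition}\label{def:secant}
The triple $(M,p,q)$ is a \emph{secant set} if, for all $v\in M$,
\begin{equation}\label{eq:secant}
\out(v)\le 2g_v-2+2\up(v)+\act(v)+[v=p]+[v=q].
\end{equation}
Here $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. A
singularity satisfying (K), or a graph with reduced minimal cycle, is
\emph{secant-free} if none of its graphs $G_N$ has a secant set.
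\end{definition}

The right side of \eqref{eq:secant} is the number of zeros of a differential on
$E_v$ with $\up(v)$ double poles and $\act(v)+[v=p]+[v=q]$ simple poles.

\begin{remark}
It is enough to test $N=2N_0$. Indeed, $G_N$ is a subdivision of $G_{N_0}$. By
\eqref{eq:secant}, a new vertex in $M\smallsetminus\{p,q\}$ has both its
neighbours in $M$. We obtain a secant set in $G_{2N_0}$ by keeping the old
vertices of $M$ and adding the midpoint of each old edge which has a new vertex
in $M$ or has both extremities in $M$. If $p$ and $q$ are new vertices, we move
them to the midpoints of their edges.
\end{remark}

\begin{example}
Let $\Gamma$ be a single vertex $v$ of genus $g$ and self-intersection $-d$.
Then $(\{v\},v,v)$ is a secant set exactly when $d\le2g$. This is the range in
which a line bundle of degree $d$ can fail to be very ample.

Now let $E$ consist of two rational curves of self-intersections $-7$ and $-3$
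meeting at three points, so that $p_f=2$. The vertices of level at least $N$
form a secant set, with $p=q$ the $(-3)$-curve. By Theorem \ref{thm:main}, no
singularity with this graph is LNE.
\end{example}

\section{Secant-free implies LNE}\label{sec:suff}

\begin{proposition}\label{prop:suff}
A secant-free singularity satisfying {\rm(K)} is LNE.
\end{proposition}

\begin{proof}
Suppose that $(X,0)$ satisfies (K) and is not LNE. By Theorem \ref{thm:char},
there are a good linear form $h$, an integer $N$ and sections $P\neq Q$ with
$k:=\ord_t(P-Q)>\iota:=\iota(P,Q)$. We construct a secant set.

\smallskip\noindent\emph{A differential with poles on $P$ and $Q$.}
The restrictions to $P$ and to $Q$ of any function on $X_N$ agree modulo $t^k$.
So the pair $(t^{-k}dt,-t^{-k}dt)$ is a section of the dualizing sheaf of the
reduced curve $P\cup Q\subset X_N$. Applying
$\operatorname{Hom}(\,\cdot\,,\omega_{X_N})$ to the ideal sequence of this curve
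shows that the residue map $\omega_{X_N}(P+Q)\to\omega_{P\cup Q}$ is onto. Lift
the pair to a $2$-form and divide by $dt$. We obtain a meromorphic section
$\eta$ of the relative dualizing sheaf of $t\colon W\to\C$. Away from the
compact curves its only poles are simple poles along $P$ and $Q$, with residues
$t^{-k}$ and $-t^{-k}$.

For each vertex $v$ of $G$ put $\psi(v)=\ord_{E_v}\eta+s(v)$. Thus $\psi\ge0$ at
the arrowheads. Set
\[\mu=\min\psi,\qquad M=\{v:\psi(v)=\mu\},\qquad
\eta_v=\bigl(t^{s(v)-\mu}\eta\bigr)\big|_{E_v}.\]
The differential $\eta_v$ is non-zero exactly when $v\in M$. At a double point
the relative dualizing sheaf is generated by $dz/z=-dw/w$. So, for $v\in M$, the
order of $\eta_v$ at an edge $[v,v']$ is at least
$\ord_{E_{v'}}\eta-\ord_{E_v}\eta-1$. This bound equals
\begin{equation}\label{eq:orders}
\psi(v')-\mu\ \text{ if the edge descends},\qquad
\psi(v')-\mu-2\ \text{ if it ascends}.
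\end{equation}

\smallskip\noindent\emph{Residues.}
Put $r_0=\mu+k$. Let $B$ be a ball of level $r+1\ge2$. The circles
$\{|z|=\epsilon\}$ at its ends bound a compact part of each fibre of $t$. By the
residue theorem,
\begin{equation}\label{eq:periods}
\sum_{e\text{ end of }B}\frac1{2\pi i}\oint_{|z|=\epsilon}t^{r-\mu}\eta
=\bigl([P\text{ meets }E_B]-[Q\text{ meets }E_B]\bigr)\,t^{r-r_0}.
\end{equation}
Each term on the left is holomorphic in $t$. Its value at $0$ is
$\Res_e\eta_v$, where $v$ is the lower vertex of $e$.

If $P$ meets $E_v$ at a point not on $Q$, then $t^{s(v)-\mu}\eta$ has residue
$t^{s(v)-r_0}$ along $P$. So $r_0\le s(v)$, and $\eta_v$ has a pole at that
point exactly when $s(v)=r_0$. The pole is then simple with residue $1$. The
same holds for $Q$, with residue $-1$.

If $P$ and $Q$ meet $E_v$ at one point, with intersection number $j$, then
locally
\[t^{s(v)-\mu}\eta=\frac{u(z,t)\,dz}{(z-z_P(t))(z-z_Q(t))}\]
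with $u$ holomorphic. So $r_0\le s(v)+j$, and at that point $\eta_v$ has at most
a double pole, with residue zero.

It follows that $r_0\le\iota$. This has just been shown, unless $P$ and $Q$ meet
two distinct balls of level $\iota+1$. In that case it follows from
\eqref{eq:periods} with $r=\iota$. Therefore $\mu\le\iota-k<0$, and $M$ contains
no arrowhead.

\smallskip\noindent\emph{Choice of $p$ and $q$.}
Orient the edges of $G_r(M)$ upwards and give each the coefficient
$\Res_e\eta_v$. By the above and the residue theorem on the curves $E_v$, this
$1$-chain is closed, with one possible exception. The exception occurs when
$r=r_0$ and $P,Q$ meet the curves belonging to two distinct vertices
$\sigma_P,\sigma_Q$ of $G_{r_0}(M)$. The boundary is then $\sigma_P-\sigma_Q$.

Suppose that the exception does not occur. Then every edge with non-zero residue
lies on a cycle. The poles coming from $P$ and $Q$ lie on a single $E_v$ and
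have total order at most $2$. Take $p=q=v$, or let $p=q$ be any element of $M$
if there is no such pole.

In the exceptional case, choose a simple path from $\sigma_P$ to $\sigma_Q$ in
$G_{r_0}(M)$, and let $p,q$ be its first and last vertices in $M$. The chain is
the sum of this path and a closed chain. So all edges with non-zero residue are
active, except perhaps the first edge of the path if $\sigma_P$ is a ball, and
the last one if $\sigma_Q$ is a ball. A pole at $P$ occurs only if
$\sigma_P=p$, and a pole at $Q$ only if $\sigma_Q=q$.

In both cases \eqref{eq:orders} shows that, for $v\in M$, the differential
$\eta_v$ has at least $\out(v)$ zeros, and that its poles have total order at
most $2\up(v)+\act(v)+[v=p]+[v=q]$. Its degree is $2g_v-2$, so
\eqref{eq:secant} holds.
\end{proof}

\section{LNE and genus at most two implies secant-free}\label{sec:nec}

\subsection{Pieces}
Given $M$, a \emph{piece} is a connected component $D$ of some $G_r(M)$ which
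contains a vertex of $M$. Put $\beta(D)=b_1(D)+\sum_{v\in D\cap M}g_v$. Let
$d(D)$ be the number of edges of $G$ descending from $D\cap M$. For a ball $y$
which is a vertex of $D$, let $k_y$ be its valence in $D$. Collapsing the balls
level by level, from the top, shows that
\begin{equation}\label{eq:total}
\sum_D\beta(D)\le g(G)=p_f.
\end{equation}

Assume that $(X,0)$ is LNE. The piece $D$ lies in one ball $B$ of level $r$. By
Theorem \ref{thm:char}, the images under $f_B$ of the curves $E_v$, for
$v\in D\cap M$, close up to a connected reduced curve
$\overline D\subset\mathbb P^n$ of degree $d(D)$. It is smooth at infinity,
where its points are the directions of the descending edges. Each ball $y$ of
$D$ gives a point with $k_y$ smooth branches having distinct tangents, and there
are no other singular points.

\begin{lemma}\label{lem:curves}
Assume that $(X,0)$ is LNE and that $d=d(D)\le4$. Write $\beta=\beta(D)$.
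\begin{enumerate}
\item If $\beta\ge1$ then $d\ge3$, and $\overline D$ is planar if $d=3$.
\item If $\beta=2$ then $\overline D$ is a plane quartic with a triple point.
\item If $\beta=1$ then no point of $\overline D$ has four branches, or three
branches with coplanar tangents.
\item If $\beta=0$ and $\overline D$ is a plane cubic, it consists of three
concurrent lines.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p_a(\overline D)=\beta+\sum_y(\delta_y-k_y+1)$, where $\delta_y$ is the
delta invariant. Each term of the sum is non-negative. It is positive if the
tangents at $y$ are linearly dependent, and it equals $\binom{k_y-1}2$ if
$\overline D$ is planar.

A plane curve has $p_a=(d-1)(d-2)/2$. A connected reduced non-planar curve has
$d\ge3$ and $p_a\le(d-2)(d-3)/2$. This is proved in \cite{H} for curves in
$\mathbb P^3$, and a generic projection to $\mathbb P^3$ does not decrease
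$p_a$. Finally, a reduced plane quartic has at most one point of multiplicity at
least $3$, and a curve of degree $d$ with a point of multiplicity $d$ consists
of concurrent lines. The four statements follow from these facts.
\end{proof}

\begin{proposition}\label{prop:nec}
An LNE singularity with $p_f\le2$ is secant-free.
\end{proposition}

\begin{proof}
Suppose that $(M,p,q)$ is a secant set. For a piece $D$ of level $r$, let
$d'(D)$ be the number of its descending edges which end in $M$. These are edges
of $G_{r-1}(M)$ at the ball $y$ containing $D$. So, if $d'(D)>0$, they belong to
a single piece, the \emph{parent} of $D$. We call $D$ a \emph{child} of it,
attached at $y$.

Call a piece \emph{marked} if it contains $p$ or is an ancestor of the piece
containing $p$. Let $u(D)$ be the number of unmarked children of $D$, and put
$b(D)=\beta(D)+u(D)$.

For a ball $y$ of $D$, let $a_y$ and $\lambda_y$ be the numbers of edges of $D$
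at $y$ counted by $\up$ and by $\act$. Summing \eqref{eq:secant} over $D\cap M$
gives
\begin{equation}\label{eq:sum}
d-d'\le2\beta-2+2[p\in D]+\sum_yc_y,\qquad c_y=2a_y+\lambda_y-2(k_y-1).
\end{equation}
We always have $c_y\le2$, with equality only if $a_y=k_y$. If no child is
attached at $y$, then $a_y=0$. In that case $c_y\le2-k_y$, and $c_y=0$ when
$k_y=1$, because the edge at $y$ is then not active. Hence
\begin{equation}\label{eq:sum2}
d-d'\le 2b-2\ \text{ if $D$ is unmarked},\qquad
d-d'\le2b\ \text{ if $D$ is marked}.
\end{equation}
In particular, unmarked pieces have $b\ge1$. Let $\beta^+(D)$ be the sum of
$\beta$ over $D$ and its descendants. By induction and \eqref{eq:total},
$b\le\beta^+\le2$ for every piece.

Call $D$ \emph{special} if $\beta=2$ and $d\le4$. Then $\overline D$ is a plane
quartic with a triple point, and $u=0$. We prove the following by descending
induction on the level.
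\begin{itemize}
\item[(a)] If $D$ is not special, then $d\ge2b+1$.
\item[(b)] If $D$ is unmarked, then $d'\ge3$. If moreover $\beta^+=1$ and
$d'=3$, the directions of these three edges are coplanar.
\end{itemize}

Statement (a) is clear for $b=0$. It follows from Lemma \ref{lem:curves}(1) for
$(\beta,u)=(1,0)$, and from the definition for $(2,0)$. If $\beta=0$, then $D$
is a tree. Each unmarked child is then joined to at least three distinct
vertices of $D\cap M$, and two children share at most one of them. So $d\ge3$ if
$u=1$, and $d\ge5$ if $u=2$. If $(\beta,u)=(1,1)$, the unmarked child has
$\beta^+=1$. By (b) it gives a point of $\overline D$ with at least four
branches or with three coplanar tangents. So $d\ge5$ by Lemma
\ref{lem:curves}(3).

If $D$ is unmarked and not special, then (a) and \eqref{eq:sum2} give $d'\ge3$.
If it is unmarked and special, it has no child, and $c_y\le-1$ at its triple
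point. Then \eqref{eq:sum} gives $4-d'\le1$. Now let $\beta^+=1$ and $d'=3$, so
that $b=1$ and $d=3$. If $\beta=1$, then $\overline D$ is planar by Lemma
\ref{lem:curves}(1). If $u=1$, then $\overline D$ consists of three concurrent
lines, whose directions are the three coplanar directions of the child. This
proves (b).

Let $D_0$ be the marked piece without parent. It has $d'=0$, so it is special by
(a) and \eqref{eq:sum2}. Then \eqref{eq:sum} forces $D_0$ to have a marked child
$D_1$ attached at the triple point $y$, with $a_y=3$. Thus $D_1$ has the
following property: it is marked, $\beta^+=0$, $d'=3$, and the directions of
these three edges are coplanar.

Let $D$ be any piece with this property. It has no unmarked child, and $d=d'=3$
by \eqref{eq:sum2}. A linear form vanishing on the three directions has no pole
on $\overline D$, so it is constant there. Hence $\overline D$ is planar, and
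consists of three concurrent lines by Lemma \ref{lem:curves}(4).

If $p\in D$, one of the three lines differs from $p$ and $q$. It has
$\up=\act=0$, which contradicts \eqref{eq:secant}. So $p\notin D$, no edge of
$D$ is active, and $D$ has exactly one child. By \eqref{eq:secant} each line has
an edge to this child. The child is therefore attached at the common point, and
has the same property as $D$. We obtain an infinite sequence of pieces of
increasing levels, which is absurd.
\end{proof}

\begin{remark}\label{rk:low}
Let $c$ be a circuit of $G$ and $M$ the set of its lowest vertices. Then $M$
gives a single piece, with $\beta\ge1$. So if $(X,0)$ is LNE, Lemma
\ref{lem:curves}(1) shows:
\begin{itemize}
\item[($*$)] at least three edges descend from the lowest vertices of every
circuit.
\end{itemize}
Conversely, assume (K) and $p_f\le1$. Then $b\le1$ in the proof above, and no
piece is special. The inequalities $d\ge2b+1$ and $d'\ge3$, which already give
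the contradiction, use LNE only through the implication
$\beta=1\Rightarrow d\ge3$. A piece with $\beta=1$ contains all lowest vertices
of the unique circuit, so this implication follows from ($*$). Thus ($*$)
implies secant-freeness. For $p_f=0$ the condition ($*$) is empty.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
Part (1) follows from Propositions \ref{prop:suff} and \ref{prop:nec}, since LNE
implies (K).

For (2), let $(X,0)$ be LNE with $p_f\le2$. Any singularity with the same graph
and multiplicity satisfies (K). So it suffices to show that $\Gamma$ determines
the graphs $G_N$ in this case. For $v\in\Gamma$, let $n_v$ be the greatest
common divisor of the weights $n_e$ of the edges and arrows at $v$.

Let $c$ be a circuit of $\Gamma$, and $\tilde c$ a circuit of $G$ above it. By
($*$), at least three edges descend from the lowest vertices of $\tilde c$.
These vertices have positive genus or valence at least $3$, so they lie over
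vertices of $c$. Collapsing $\tilde c$ to a vertex of genus zero leaves a graph
of genus at most one. So one of the three edges cuts off a tree of rational
curves, and by descending further we find an arrowhead in this tree. The group
$\mu_N$ fixes the arrowhead. It therefore fixes the unique shortest path from it
to the smallest connected subgraph containing all circuits, and this path
contains our edge. Hence $n_v=1$ for some vertex $v$ of $c$.

So the vertices with $n_v>1$ span a forest of rational curves. The number of
vertices of $G_N$ over $v$ divides $n_v$, and equals $n_v$ if $g_v=0$
(\cite{Ne}). Hence it equals $n_v$ for all $v$, whatever the analytic structure
satisfying (K). The fibres over the vertices and edges of $\Gamma$ are thus
transitive $\mu_N$-sets of known cardinalities. Proceeding along the forest, we
can choose base points in them which are compatible with incidence. The genera
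are given by the Riemann--Hurwitz formula. So $\Gamma$ determines $G_N$.

For (3), let $\Sigma$ be a smooth projective curve of genus $g\ge3$, and
contract the zero section of its tangent bundle. The canonical system has no
base point, so (K) holds, with multiplicity $2g-2$ and $p_f=g$. For linear $h$,
the map $f_B$ at level $N$ is the canonical map of $\Sigma$ in an affine chart,
and there is no higher level. By Theorem \ref{thm:char}, the singularity is LNE
if and only if $\Sigma$ is not hyperelliptic. \qed

\subsection{Proof of Theorem \ref{thm:ell}}
We may assume (K). By Remark \ref{rk:low} and Proposition \ref{prop:suff}, the
singularity is LNE if and only if ($*$) holds. To translate ($*$) we use the
classical compactification of $h$ (see \cite{Ka}).

On the minimal resolution, cap off the boundary circles of the fibres of $h$
with discs. This gives a proper fibration of genus one, in which the curvettes
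of $h$ become $(-1)$-curves of multiplicity one. They are the only $(-1)$-curves
of the central fibre. A $(-1)$-curve of multiplicity one meets the rest of the
fibre transversely at one point, on a component of multiplicity one. So
contracting it can only create $(-1)$-curves of the same kind. Hence the central
fibre is obtained from a Kodaira fibre $F$ (\cite{Ko}) by repeatedly blowing up
smooth points of the fibre.

The strict transform of $F$ has arithmetic genus one, and all smaller positive
cycles have arithmetic genus at most zero. So it is $C$. The rest of the graph
consists of trees of multiplicity one, attached to components of $C$ of
multiplicity one.

If $F$ has type $I_k$ with $k\ge0$, then $G_N$ is the $N$-fold subdivision of
the graph of the minimal resolution, and ($*$) is condition (1).

Otherwise $F$ has type $II$, $II^*$, $III$, $III^*$, $IV$, $IV^*$ or $I_k^*$,
with respectively $1,1,2,2,3,3,4$ components of multiplicity one. The circuit of
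$G_N$ lies over the central vertex or central chain of the normal crossing model
of $F$. Each component of multiplicity one has a single preimage in $G_N$. For
each type, these preimages are joined to the circuit by strings of equal length
with no edge in common. So the edges counted in ($*$) correspond to the
components of $C$ which carry an exit, and ($*$) is condition (2). \qed

\section{Reduced minimal cycles}\label{sec:red}

We now prove Theorem \ref{thm:red}. Here $Z=E$, and we put $l_v=-Z\cdot E_v$.

\subsection{The conditions are sufficient}
By Proposition \ref{prop:suff}, we only have to prove (K) for every analytic
structure. We claim that
\[H^1(E,\m_x\cO_E(-jZ))=0\qquad\text{for all }x\in E\text{ and }j\ge1,\]
where $\m_x$ is the ideal of $x$. Granting this, $\cO_E(-Z)$ is globally
generated, and $H^1(\widetilde X,\cO(-2Z))=0$ by the theorem on formal
functions. So the sections of $\cO_E(-Z)$ lift to $\m$, and
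$\m\cO_{\widetilde X}=\cO(-Z)$.

If the claim fails, Serre duality gives a non-zero homomorphism
$\m_x\cO_E(-jZ)\to\omega_E$. Let $A\subset\Gamma$ be spanned by the components
on which it is non-zero, and let $\nu_A$ denote the valence in $A$. For
$v\in A$, the homomorphism is a meromorphic section of $\omega_{E_v}(jZ)$. Its
poles are simple, and can occur only at the edges of $A$ and at $x$. So, for
some vertex $v_0$,
\begin{equation}\label{eq:A}
l_v\le2g_v-2+\nu_A(v)+[v=v_0]\qquad\text{for all }v\in A.
\end{equation}

We may assume that $A$ is connected. If it has bridges, the components left
after deleting them form a tree. Replace $A$ by a leaf of this tree not
containing $v_0$, and $v_0$ by the extremity of the bridge at that leaf. Then
\eqref{eq:A} still holds, and every edge of $A$ lies on a cycle.

By \eqref{eq:A}, $A$ is not a single rational vertex, so it contains a circuit.
The forest condition then shows that $M=\{v\in A:l_v>0\}$ is not empty. In $G_N$
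the vertices of $M$ have level $N$, and $\act(v)\ge\nu_A(v)$. Take $p=q=v_0$ if
$v_0\in M$, and any $p=q\in M$ otherwise. By \eqref{eq:A} this is a secant set,
a contradiction.

\subsection{The forest condition is necessary}
We recall the plumbing construction. For each vertex of $\Gamma$ choose a curve
of the given genus, and for each arrowhead a disc. Choose marked points and
local coordinates on them for the edges and arrows. Take the product of each
curve, minus small discs around the marked points, with a disc of coordinate
$h$. Join these products by the charts $\{\kappa_ezz'=h\}$, with
$\kappa_e\in\C^*$. The resulting surface contains a configuration $E$ with graph
$\Gamma$. It contracts to a normal singularity by \cite{Gr}, and the divisor of
$h$ is the sum of $Z$ and of disjoint curvettes.

Suppose that $l_v=0$ along a circuit, and let $A\subset E$ be the corresponding
curve. Then $h$ trivializes $\cO_A(-Z)$. Choose two smooth points $a\ne b$ of
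$E$ on one component of $A$. Cut out the products over small discs around $a$
and $b$, and glue them back by $(z,h)\mapsto(z,zh)$ and
$(z,h)\mapsto(z,h/z)$ respectively. The graph is unchanged, and $\cO_A(-Z)$
becomes $\cO_A(\pm(a-b))$. This bundle has degree zero on each component, and it
is non-trivial because $A$ is a cycle or a curve of positive genus. So it is not
globally generated. The new singularity fails (K), and is not LNE.

\subsection{Secant-freeness is necessary}
Let $(M,p,q)$ be a secant set in $G_N$. We construct a singularity with graph
$\Gamma$ which is not LNE.

Choose complex numbers $R_e$ on the edges of the graphs $G_r(M)$ such that
\[\sum_{e\text{ at }y}R_e=0\ \text{ for each ball }y,\qquad
\sum_{e\text{ at }v}R_e+[v=p]-[v=q]=0\ \text{ for each }v\in M.\]
Solutions exist because $p$ and $q$ lie in one component. A generic solution is
non-zero exactly on the active edges.

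For each $v\in M$, choose a curve $E_v$ of genus $g_v$ and a non-zero
meromorphic differential $\eta_v$ with exactly the following poles:
\begin{itemize}
\item a double pole with residue $R_e$ for each edge counted by $\up(v)$;
\item a simple pole with residue $R_e$ for each edge counted by $\act(v)$;
\item a simple pole $a$ with residue $1$ if $v=p$;
\item a simple pole $b$ with residue $-1$ if $v=q$.
\end{itemize}
This is possible because the residues sum to zero. If the list is empty, then
$g_v\ge1$ by \eqref{eq:secant}.

We may assume that all zeros are simple, by breaking them up as in \cite{KZ}: a
disc on which $\eta_v=d(x^{k+1})$ is replaced by one on which
$\eta_v=d(x^{k+1}-\varepsilon x)$, the two forms being isomorphic near the
boundary circle. By \eqref{eq:secant}, we can then place the edges counted by
$\out(v)$ at distinct zeros of $\eta_v$. Place the remaining edges at $v$ at
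points which are neither zeros nor poles. For $v\notin M$, choose any marked
curve of genus $g_v$.

Choose local coordinates at all marked points. On a subdividing vertex, take
each coordinate to be a function of degree one with its pole at the other marked
point. At an edge $e$ with both vertices in $M$, write the lower differential as
$(\alpha_ez^{-2}+R_ez^{-1}+\cdots)dz$ and the upper one as
$(\alpha'_e+\cdots)dw$. Both $\alpha_e$ and $\alpha'_e$ are non-zero, so we can
rescale $z$ to get $\alpha_e+\alpha'_e=0$.

On each subdividing vertex, the product of the two coordinates is a constant.
Multiplying the $N$ equations $zw=t$ along a string therefore gives an equation
$\kappa zz'=t^N$ between the coordinates at its extremities. Plumb the curves of
$\Gamma$ with these constants $\kappa$. For the resulting singularity and its
function $h$, the surface $W$ has the chosen central fibre, with the equations
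$zw=t$ in the chosen coordinates.

Suppose that this singularity is LNE. For $v\in M$, let $f_v$ be the restriction
to $E_v$ of $f_B$, where $B$ is the ball of level $s(v)$ containing $v$. Add up
the residues of all the forms $f_v\eta_v$, using \eqref{eq:match}. An edge
counted by $\out$ contributes nothing. An edge $e$ ascending from $v$ to a ball
$y$ contributes $R_ef_B(E_y)$, and these terms cancel at each $y$. An edge with
both vertices in $M$ contributes in addition $(\alpha_e+\alpha'_e)\tau_e=0$.
What remains is
\[f_p(a)-f_q(b)=0.\]
But $a$ and $b$ are distinct points of one limit curve. This contradicts Theorem
\ref{thm:char}(2), and completes the proof of Theorem \ref{thm:red}. \qed

\section{Hypersurfaces}\label{sec:hyp}

Finally we prove Theorem \ref{thm:hyp}. We may assume (K). Fix a good linear
form $h$ and an integer $N$. Since $h\circ\Phi=t^N$, each $f_B$ takes its values
in an affine plane parallel to $\ker h$.

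Let $k(B)$ be the number of ends of a ball $B$. We have $s=N\rho$, so $B$ lies
over a component $A$ as in the theorem, and the balls of that level over $A$
form one $\mu_N$-orbit. Every equation \eqref{eq:hyp} arises in this way, since
replacing $r$ by $\lceil Nr\rceil/N$ does not change it.

The left side of \eqref{eq:hyp} is minus the Euler characteristic of the part of
the Milnor fibre over $A$, and $\sum n_{e_j}$ is the number of its boundary
circles. Each component of this part has genus $g(B)$ and $k(B)$ boundary
circles. So \eqref{eq:hyp} is equivalent to
\begin{equation}\label{eq:hyp2}
2g(B)-2+k(B)=(k-2)\,k(B).
\end{equation}
Here $k\le k(B)$, with equality if and only if the stabilizer of $B$ fixes every
end of $B$. In that case \eqref{eq:hyp2} reads $g(B)=\binom{k(B)-1}2$.

Suppose that the vectors $\tau_e$ at the ends of $B$ are non-zero and have
distinct directions. Then $f_B$ maps $C_B$ birationally onto a plane curve of
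degree $k(B)$ which is smooth at infinity. Let $\delta$ be the sum of its delta
invariants, and let $B'$ run over the balls of the next level inside $B$. Both
$\binom{k(B)-1}2-\delta$ and $g(B)-\sum_{B'}(g(B')+k(B')-1)$ equal
$1+\sum(g_v-1)$, the last sum being over the lowest vertices of $B$. Writing
$\Delta(B)=\binom{k(B)-1}2-g(B)$, we obtain
\begin{equation}\label{eq:defect}
\Delta(B)=\Bigl(\delta-\sum_{B'}\binom{k(B')}2\Bigr)+\sum_{B'}\Delta(B').
\end{equation}
A plane curve germ with $j$ branches has delta invariant at least $\binom j2$,
with equality exactly when its branches are smooth with distinct tangents. So
the first term on the right of \eqref{eq:defect} is non-negative, and it
vanishes if and only if $B$ is embedded.

Assume that $(X,0)$ is LNE. All balls are embedded, so $\Delta=0$ by
\eqref{eq:defect} and descending induction on the level. Let $\zeta\in\mu_N$
stabilize a ball $B$ of level $r$. The uniqueness of $c_B$ gives
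$f_B\circ\zeta=\zeta^{-r}f_B$. So $\zeta$ preserves the direction of each end,
and hence fixes each end. Thus $k=k(B)$, and \eqref{eq:hyp2} holds.

Conversely, assume \eqref{eq:hyp2} for all balls. Since $k\le k(B)$, it gives
$\Delta(B)\ge0$. The ends of the ball of level $1$ are fixed by $\mu_N$, so
$\Delta=0$ for this ball. The plane curve $h^{-1}(0)$ has $m=m(X,0)$ branches
and a Milnor fibre of genus $\binom{m-1}2$. Its delta invariant is therefore
$\binom m2$, and its branches have distinct tangents.

Now let $B$ be a ball with $\Delta(B)=0$ whose vectors $\tau_e$ are non-zero and
have distinct directions. By \eqref{eq:defect}, $B$ is embedded and
$\Delta(B')=0$ for all $B'$. By \eqref{eq:match}, the ends of each $B'$ again
have non-zero vectors with distinct directions. By induction on the level all
balls are embedded, and $(X,0)$ is LNE by Theorem \ref{thm:char}. \qed

\end{document}
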